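\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\EE}{\mathbb E}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\DD}{\mathcal D}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\title{Limits of synchronization feedback\\
for frequency standards with finitely many atoms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An oscillator with white frequency noise is locked to a quantum
reference of dimension $d$. Any measurement, any control and any
classical processing are allowed. We prove that $N$ two-level atoms
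can extend the coherence time of the oscillator by a factor $16^N$,
and that no feedback can extend it by more than $256^N$, up to powers
of $N$ in both cases. The converse is polynomial in $d$ and rests on an
entropy power inequality for dependent variables. We also prove that
no finite reference removes white frequency noise completely. Hence the
ultimate precision bound under dephasing is never attained with a
finite quantum memory. For a single two-level atom, a weak-measurement
feedback outperforms Ramsey interrogation, and no feedback removes more
than half of the noise.
\end{abstract}

\section{Introduction}

An atomic clock counts the cycles of a noisy oscillator and corrects the
count by observing a quantum reference. Mirrahimi and Rouchon
\cite{MR} showed that simple real-time feedbacks, driven by the clicks
of a photo-detector, can lock a probe frequency to a single atom. This
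raises a question about all such loops at once: how well can a given
number of atoms keep time with an imperfect oscillator?

Much is known about particular schemes. When $N$ atoms are prepared and
read together in Ramsey cycles, entanglement reduces the clock variance
by a factor close to $N^2$ \cite{BS1,Kessler}. Rosenband and Leibrandt
\cite{RL}, and Borregaard and S{\o}rensen \cite{BS2}, found that a
cascade of ensembles gives a gain exponential in $N$. For white
frequency noise, the simulations of \cite{BS2} gain a factor of about
$2$ for every four atoms. One can also preserve the atomic coherence
and follow the phase by weak measurements \cite{Shiga,Direkci}.

The available converse results do not decide whether something much
better exists. The bounds of Fraas \cite{Fraas} assume that the atoms are
prepared afresh at each cycle. The quantum Allan variance
\cite{Chabuda} is a variational bound that has to be optimized over
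probe states. Waveform Cram\'er--Rao bounds \cite{TWC,Roda} cover
general feedback, but they allow an unlimited quantum memory and so do
not see the dimension of the reference. With such a memory, white
frequency noise can be removed entirely in the long run \cite{DCS,ZJ}.
Limited memory has been studied numerically \cite{Kurdzialek} and for
restricted classes of controls \cite{Zhou,Santos}.

The contribution of this paper is to show that exponential scaling in
$N$ is the true limit, and to bracket its base. Let $T_N$ be the longest
time, in units of the free coherence time, over which $N$ atoms can
determine the accumulated phase of the oscillator to one radian. We prove
$$
c\,N^{-5}\,16^N\le T_N\le 8N^2\,256^N .
$$
The upper bound holds for every loop. To our knowledge it is the first
general converse for the schemes of \cite{RL,BS2}. The lower bound gains
a factor $16$ per atom. Within the symmetric subspace, the same
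construction reduces the variance by $N^4$, up to logarithms, instead
of $N^2$. The two bases do not match, and we do not determine the exact
one.

The idea of the converse is as follows. Given the measurement record,
the past and the future of the oscillator share at most $\log d$ of
information. The sum of many phase increments can be well known only if
their uncertainties cancel over many time scales, and such cancellation
requires shared information. Lemma~\ref{lem:epi} quantifies this.
Entropy power inequalities for dependent variables appear in
\cite{Johnson,AC,MMR}, with other hypotheses or correction terms. The
one needed here involves only past--future informations.

Two kinds of references are treated. Section~\ref{sec:two} sets up the
model and deals with one two-level atom. Section~\ref{sec:d} has the same
structure and deals with $d$ levels and $N$ atoms.
Sections~\ref{sec:p1} to~\ref{sec:p4} contain the proofs. Logarithms are
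natural, and $c,C$ denote positive absolute constants that may change
from line to line.

\section{The two-level system}\label{sec:two}

\subsection{Trajectories and time error}

We give the model for any dimension. The reference has Hilbert space
$\CC^d$ and a Hermitian generator $J$. For one two-level atom,
$J=\sigma_z/2$. Let $\phi_t$ be the phase of the reference relative to
the free-running oscillator. White frequency noise means that $\phi$ is
a Brownian motion, and we choose the unit of time so that
$\EE\phi_t^2=t$. In the frame of the oscillator, the free evolution from
$s$ to $t$ is $\exp(-iJ(\phi_t-\phi_s))$.

A \emph{loop} on $[0,T]$ consists of an initial state, times
$0=t_0<\dots<t_M=T$, and an instrument on $\CC^d$ at each $t_k$. An
instrument is a finite family of completely positive maps $\Phi_y$ whose
sum preserves the trace; $y$ is its outcome. Each instrument may depend
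arbitrarily on all earlier outcomes, and $M$ is not restricted. Thus
classical memory and short-lived meters are free, while every quantum
system kept from one instant to the next is counted in $d$.

Hamiltonian control, error correction, spontaneous emission and
imperfect photo-detection fit this description once time is discretized.
So do the feedbacks of \cite{MR}, because a known correction of the
oscillator is a known unitary. Our lower bounds are uniform in the time
step.

Let $Y$ be the full record. The smallest mean square error of a clock
reading based on $Y$ is
$$
V=\EE\big(\phi_T-\EE(\phi_T\mid Y)\big)^2 .
$$
The phase is not reduced modulo $2\pi$, since a clock must count cycles.
Let $V_J(T)$ be the infimum of $V$ over all loops. Restarting the
reference gives independent centered errors, so $V_J$ is subadditive.
Also $0\le V_J(T)\le T$. We can therefore define the \emph{residual
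noise} and the \emph{coherence time} by
$$
\varepsilon_J=\lim_{T\to\infty}\frac{V_J(T)}T=\inf_{T>0}\frac{V_J(T)}T,
\qquad T_J=\sup\{T: V_J(T)\le1\}.
$$
Without a reference both are equal to $1$.

This is also the problem of frequency estimation under dephasing. Add a
constant detuning $\Delta$, so that $\phi$ has drift $\Delta$. By the
Cameron--Martin formula, the score of $Y$ at $\Delta=0$ is
$\EE(\phi_T\mid Y)$. The Fisher information of the record is therefore
\begin{equation}\label{eq:fisher}
F=T-V .
\end{equation}
The ultimate rate $F/T\to1$ is attained with unlimited ancillas
\cite{DCS,ZJ}. Ramsey interrogation of one atom gives $F/T=1/e$
\cite{Huelga}.

\subsection{The synchronization feedback}\label{ssec:algo2}

Fix a period $\tau>0$ and $\nu\in[0,1)$. Define $q,\mu,r$ and
$\chi\in(0,\pi/2]$ by
$$
q=e^{-\tau},\qquad \mu=\sqrt{1-\nu^2},\qquad
\cos\chi=\nu\sqrt q,\qquad r=\mu/\sin\chi\le1 .
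$$
\begin{enumerate}
\item Prepare the Bloch vector $(r,0,0)$.
\item Wait for a time $\tau$. Measure $\sigma_y$ weakly, with Kraus
operators $\sqrt{(1+s\mu\sigma_y)/2}$, $s=\pm1$.
\item Rotate the atom about the $z$ axis by the angle $-s\chi$.
\item Add $s\mu r\tau\sqrt q/(1-q\nu)$ to the phase estimate and return
to step 2.
\end{enumerate}
No quantum filter is used. The case $\nu=0$ is Ramsey interrogation.

\subsection{Formal result}

\begin{theorem}\label{thm:two}
Let $d=2$ and $J=\sigma_z/2$. Every loop satisfies $V\ge T/2$. The
feedback of subsection~\ref{ssec:algo2} with $q=1/2$ and $\nu=1/3$ gives
$$
\frac12\le\varepsilon_J\le1-\frac{256}{425}\log2<0.583 .
$$
In particular Ramsey interrogation, with residual noise $1-1/e>0.632$,
is not optimal, even without a quantum memory.
\end{theorem}

\section{The $d$-level system}\label{sec:d}

\subsection{References}

Let $w>0$ be the difference between the extreme eigenvalues of $J$. The
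converse results hold for every $J$. The constructions concern three
references.
\begin{itemize}
\item[(a)] A ladder, $J=\diag(0,\dots,d-1)$. This is the symmetric
subspace of $N=d-1$ atoms.
\item[(b)] $N$ two-level atoms, $J=\frac12\sum_j\sigma_z^{(j)}$, with
$d=2^N$ and $w=N$.
\item[(c)] One two-level atom with a noiseless memory of dimension
$m\ge2$, so that $J=1_m\otimes\sigma_z/2$ and $d=2m$.
\end{itemize}

\subsection{The synchronization feedback}\label{ssec:algod}

We describe the feedback for a ladder with $d$ large. It combines the
sine state of \cite{Buzek} with the counting of turns by weak
measurements, an idea found in \cite{Shiga,Direkci}. The point is that
about $d^2$ such measurements can be made without spoiling a final
reading of precision $1/d$.

Let $S\ket k=\ket{k+1\bmod d}$. For a large absolute constant $c_0$, set
$$
L=\lceil c_0\log d\rceil,\qquad n=\lfloor d^2/L^2\rfloor,\qquad
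T_0=n/L,\qquad \ell=\lfloor d/3\rfloor .
$$
A cycle of duration $T\le T_0$ runs as follows.
\begin{enumerate}
\item Prepare $\psi_0\propto\sum_{k=0}^{\ell}\sin(\pi k/\ell)\ket{\ell+k}$.
\item At each time $jT/n$, $j=0,\dots,n$, make $L$ measurements with
Kraus operators
$$
K_y=\frac{1+i^yS^{\pm1}}{2\sqrt2},\qquad y=0,1,2,3 .
$$
The sign alternates from each measurement to the next.
\item Let $\vartheta_j$ be an argument of the mean of the $L$ numbers
$i^{\mp y}$. Take $\vartheta_0\in[-\pi,\pi)$, and for $j\ge1$ take the
argument nearest to $\vartheta_{j-1}$.
\item At time $T$, make the canonical phase measurement, rounded to a
multiple of $2\pi/d$. The estimate $\hat\phi$ is the representative of
the result modulo $2\pi$ nearest to $\vartheta_n$.
\end{enumerate}
Cycles are repeated and their estimates are added. In cases (b) and (c),
the same feedback acts on a ladder encoded in the reference
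(subsection~\ref{ssec:code}).

\subsection{Formal results}

\begin{theorem}\label{thm:conv}
Let $J$ be any generator on $\CC^d$, and let $n=\lceil w^2T\rceil$. For
every $\beta\in(0,1]$,
\begin{equation}\label{eq:conv}
V_J(T)\ge\frac T2\,n^{-\beta}\,d^{-2/\beta}.
\end{equation}
In particular, $V_J(T)\ge\frac T2\exp(-\sqrt{8\log d\,\log n})$ when
$n\ge d^2$.
\end{theorem}

\begin{theorem}\label{thm:ach}
For the three references above and all $T>0$,
\begin{align*}
\text{\rm(a)}\quad&V_J(T)\le Cd^{-2}+C\,T\,d^{-4}\log^3d,\\
\text{\rm(b)}\quad&V_J(T)\le \tfrac12+C\,T\,N^5\,16^{-N},\\
\text{\rm(c)}\quad&\varepsilon_J\le C\,m^{-4}\log^3m .
\end{align*}
\end{theorem}

\begin{corollary}\label{cor:N}
The coherence time $T_N$ of $N$ two-level atoms satisfies
$$
cN^{-5}16^N\le T_N\le8N^2\,256^N .
$$
\end{corollary}

The lower bound follows from theorem~\ref{thm:ach}(b). For the upper
bound, let $T\ge1$, so that $n\le2N^2T$, and take $\beta=1/2$ in
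\eqref{eq:conv}. This gives $V_J(T)^2\ge T/(8N^2d^8)$.

Theorem~\ref{thm:conv} shows that the error grows as $T^{1-o(1)}$. The
next result shows that the growth is in fact linear.

\begin{theorem}\label{thm:unif}
For every generator $J$ on $\CC^d$ and every $T$,
$$
V_J(T)\ge \exp(-Cd^{2/3})\,T .
$$
\end{theorem}

By \eqref{eq:fisher}, no strategy with a finite quantum memory attains
the ultimate Fisher information rate under dephasing, whatever its
classical memory. For a qubit with an $m$-level ancilla, the smallest
relative deficit lies between $\exp(-Cm^{2/3})$ and $Cm^{-4}\log^3m$.

\begin{remark}
All our lower bounds on $V$ remain true if an independent process, such
as flicker noise or a drift, is added to $\phi$. Revealing that process
can only decrease $V$, and it then acts as a known unitary control. The
constructions assume white frequency noise, ideal atoms and unrestricted
control.
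\end{remark}

\section{Proof of theorem~\ref{thm:two}}\label{sec:p1}

The proof has three steps. The first bounds $V$ by an integrated loss of
information and holds in any dimension. The second estimates this loss
for $d=2$. The third evaluates the feedback.

\subsection{Step 1: loss of information}

Let $\sigma_t$ be the state conditioned on the phase path and on the
outcomes up to $t$. For each history $y$ of these outcomes, set
$$
\rho=\EE(\mathbf 1_y\,\sigma_t),\qquad
\xi=\EE(\mathbf 1_y\,\phi_t\,\sigma_t).
$$
An instrument acts on $\rho$ and $\xi$ by the same linear maps. Between
instruments, It\^o's formula gives
\begin{equation}\label{eq:dyn}
\dot\rho=\DD\rho,\qquad\dot\xi=\DD\xi-i[J,\rho],\qquad
\DD=-\tfrac12[J,[J,\cdot\,]] .
\end{equation}
For lower bounds on $V$, we may assume $\rho>0$ for every history.
Indeed, mix each instrument, with weight $\delta$, with one that
prepares $1/d$ and returns a uniform outcome. The error of any fixed
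estimator is continuous as $\delta\to0$.

For $\lambda\in[0,1]$ and a matrix $A$, put
$\|A\|_\lambda^2=\lambda\Tr\rho A^\dag A+(1-\lambda)\Tr\rho AA^\dag$ and
$$
F_\lambda(\rho,\xi)=\max_A\big(2\re\Tr A^\dag\xi-\|A\|_\lambda^2\big).
$$
These are monotone metrics in the sense of Petz \cite{Petz}. The case
$\lambda=1/2$ is the usual quantum Fisher information, whose growth rate
is studied in \cite{WL}. Our bounds come from using several values of
$\lambda$ together. The maximizer solves
$\xi=\lambda A\rho+(1-\lambda)\rho A$. In a basis where
$\rho=\diag(p_j)$ it is
\begin{equation}\label{eq:A}
(A_\lambda)_{jk}=\frac{\xi_{jk}}{\lambda p_k+(1-\lambda)p_j}.
\end{equation}
Write $B_\lambda=i[J,A_\lambda]$ and
$\delta_\lambda=\sum_jp_j\,|1-(B_\lambda)_{jj}|^2$.

\begin{lemma}\label{lem:loss}
Suppose that, for some probability measure $\Lambda$ on $[0,1]$, we have
$\int\delta_\lambda\,d\Lambda(\lambda)\ge\varepsilon$ for all states
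$\rho>0$ and all Hermitian $\xi$. Then $V_J(T)\ge\varepsilon T$.
\end{lemma}

\begin{proof}
Let $\mathcal F_\lambda(t)$ be the sum of $F_\lambda$ over histories. It
vanishes at $t=0$. Choosing $A$ scalar gives
$\mathcal F_\lambda(T)\ge\sum_y(\Tr\xi)^2/\Tr\rho=T-V$.

An instrument cannot increase $\mathcal F_\lambda$. Given matrices $A_y$,
take $A=\sum_y\Phi_y^\dag(A_y)$. The Kadison--Schwarz inequality gives
$A^\dag A\le\sum_y\Phi_y^\dag(A_y^\dag A_y)$, and likewise for $AA^\dag$.

Between instruments we may differentiate at the fixed maximizer
$A=A_\lambda$. With $B=B_\lambda$,
$$
\DD(A^\dag A)=(\DD A)^\dag A+A^\dag\DD A+B^\dag B,
$$
and similarly for $AA^\dag$. The terms containing $\DD A$ cancel by the
equation for $A$, and \eqref{eq:dyn} leaves
$$
\dot F_\lambda=2\re\Tr\rho B-\|B\|_\lambda^2
=\Tr\rho-\|1-B\|_\lambda^2\le\Tr\rho-\delta_\lambda .
$$
Average over $\lambda$ and sum over histories. Since $\delta_\lambda$ is
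homogeneous of degree one in $(\rho,\xi)$, we obtain
$T-V\le(1-\varepsilon)T$.
\end{proof}

\subsection{Step 2: the bound $1/2$}

Let $d=2$ and $\kappa=4p_1p_2$, so that $(p_1-p_2)^2=1-\kappa$. Set
$b=4\re(iJ_{12}\xi_{21})$. By \eqref{eq:A}, the number
$x=\re(B_\lambda)_{11}$ equals $b$ for $\lambda=1/2$ and $b/\kappa$ for
$\lambda=1$. As $B_\lambda$ is traceless,
$\delta_\lambda\ge1-2(p_1-p_2)x+x^2$. Minimizing over $b$ yields
$$
\tfrac34\delta_{1/2}+\tfrac14\delta_1
\ge1-\frac{(1-\kappa)(3\kappa+1)^2}{4(3\kappa^2+1)}
=\frac12+\frac{(3\kappa-1)^2(\kappa+1)}{4(3\kappa^2+1)}\ge\frac12 .
$$
Lemma~\ref{lem:loss} gives $V\ge T/2$.

\subsection{Step 3: the closed loop}

Represent $(a+x\sigma_x+y\sigma_y)/2$ by $(a,x,y)$. Over one period,
$e^{\tau\DD}$ multiplies $x$ and $y$ by $\sqrt q$. The outcome $s$ maps
$(a,x,y)$ to $\frac12(a+s\mu y,\ \nu x,\ y+s\mu a)$. Thus $\rho=(1,r,0)$
becomes $\frac12(1,r\cos\chi,sr\sin\chi)$, and then $\frac12(1,r,0)$
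after the rotation. Hence, after averaging over $\phi$, the outcomes
$s_k$ are independent uniform signs.

Let $y_k$ be the $y$-component of $\xi$, summed over histories, just
before the $k$-th measurement. Then $\EE(\phi_Ts_k)=\mu y_k$ for
$T\ge k\tau$. Measurement and rotation, summed over $s$, multiply this
component by $\cos\chi$. By \eqref{eq:dyn},
$$
y_{k+1}=\sqrt q\,(y_k\cos\chi+\tau r),\qquad\text{so}\qquad
y_k\to y_*=\frac{r\tau\sqrt q}{1-q\nu}.
$$
The estimate is $\mu y_*\sum_ks_k$. Its mean square error per unit time
tends to
$$
1-\frac{\mu^2y_*^2}{\tau}
=1-\frac{\tau q\,(1-\nu^2)^2}{(1-q\nu^2)(1-q\nu)^2}.
$$
For $q=1/2$ and $\nu=1/3$ this is $1-\frac{256}{425}\log 2$. \qed

\section{Proof of theorem~\ref{thm:conv}}\label{sec:p2}

The first step is an inequality for arbitrary random vectors. The second
applies it to the phase increments conditioned on the record. We write
$h$ for differential entropy and $I$ for mutual information.

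\subsection{Step 1: entropy of a sum of dependent variables}

\begin{lemma}\label{lem:epi}
Let $X=(X_0,\dots,X_{n-1})$ have finite variance and finite entropy. Put
$\Sigma=\sum_iX_i$ and $I_u=I(X_{<u};X_{\ge u})$. For $0<\beta\le1$,
$$
h(\Sigma)\ge\frac{h(X)}n+\frac{1-\beta}2\log n
-\frac1{\beta n}\sum_{u=1}^{n-1}I_u .
$$
\end{lemma}

We use the geometric Brascamp--Lieb inequality of Ball and Barthe in its
entropic form \cite{Barthe,CCE}, which reads as follows. Let $G$ be a
nondegenerate centered Gaussian vector in $\RR^n$. Give the linear forms
on $\RR^n$ the inner product $\langle e,e'\rangle=\EE\,e(G)e'(G)$. Let
$P_i$ be the orthogonal projections on subspaces $E_i$ of forms, and
assume $\sum_i\gamma_iP_i=\gamma\,\mathrm{Id}$ with $\gamma_i>0$. Let
$X_{E_i}$ be the values at $X$ of a fixed basis of $E_i$. Then, among
vectors with finite variance and entropy,
$$
\gamma\,h(X)-\sum_i\gamma_i\,h(X_{E_i})
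$$
is maximal at $X=G$.

\begin{proof}[Proof of lemma~\ref{lem:epi}]
By continuity we may take $\beta<1$. We first construct a suitable $G$.
Let $a_r,b_r,c_r$ be the Taylor coefficients of $(1-z)^{-1-\beta}$,
$(1-z)^{-1+\beta}$ and $(1-z)^{-\beta}$. They are positive, and
$$
a_r=\prod_{k=1}^r\Big(1+\frac\beta k\Big)=\sum_{k=0}^rc_k,\qquad
b_r=\prod_{k=1}^r\Big(1-\frac\beta k\Big),
$$
$$
rc_r=\beta a_{r-1},\qquad \sum_{k=0}^rb_kc_{r-k}=1 .
$$
Let $x_i$ be the coordinate forms, and put $s=\sum_ix_i$ and
$e_j=\sum_{i\le j}c_{j-i}x_i$. The last identity gives
$s=\sum_jb_{n-1-j}e_j$. Choose $G$ so that the $e_j$ are orthogonal with
$$
\|e_j\|^2=a_j/b_{n-1-j}.
$$
Then $\langle e_j,s\rangle=a_j=\sum_{i\le j}c_{j-i}$ for every $j$. By
triangularity, $\langle x_i,s\rangle=1$ for all $i$. Hence $\|s\|^2=n$,
and the projection $P_s$ on $s$ satisfies $nP_sx_i=s$.

Let $P_{<u}$ and $P_{\ge u}$ project on the spans of $\{x_i\}_{i<u}$ and
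$\{x_i\}_{i\ge u}$. The operator $Q=\sum_{u=1}^{n-1}P_{<u}$ satisfies
$Qe_j=(n-1-j)e_j$. It follows that
$$
Qx_i=(n-1-i)x_i-\beta\sum_{k<i}x_k,
$$
because, by $rc_r=\beta a_{r-1}$, this formula has the same action on
every $e_j$. Now consider the self-adjoint operator
$Q'=(n-1+\beta)\mathrm{Id}-Q-\beta nP_s$. We have
$$
Q'x_i=i\,x_i-\beta\sum_{k>i}x_k .
$$
This is the mirror image of $Q$ under $i\mapsto n-1-i$. The mirror images
$e_j'$ of the $e_j$ are therefore eigenvectors of $Q'$ with the distinct
eigenvalues $n-1-j$. So they are orthogonal, and
$Q'=\sum_{u=1}^{n-1}P_{\ge u}$. From $s=\sum_jb_{n-1-j}e_j'$ and
$\langle e_j',s\rangle=a_j$ we also get $\|e_j'\|=\|e_j\|$. We have shown
$$
\sum_{u=1}^{n-1}(P_{<u}+P_{\ge u})+\beta nP_s=(n-1+\beta)\,\mathrm{Id}.
$$

Apply the Brascamp--Lieb inequality to this decomposition. The changes
of basis from $x_i$ to $e_j$ and to $e_j'$ are unit triangular, which
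gives the Gaussian entropies. The terms in $\log 2\pi e$ cancel, and we
obtain
\begin{equation}\label{eq:BL}
\beta h(X)-\sum_uI_u-\beta n\,h(\Sigma)\le\frac12\Gamma-\frac{\beta n}2\log n,
\end{equation}
where
\begin{align*}
\Gamma&=\sum_{j=0}^{n-1}(2j+1-n+\beta)\log\frac{a_j}{b_{n-1-j}}\\
&=\sum_{j=0}^{n-1}\big[(2j+1-n+\beta)\log a_j+(2j+1-n-\beta)\log b_j\big].
\end{align*}
Insert the product formulas for $a_j$ and $b_j$, and use
$\sum_{j=r}^{n-1}(2j+1-n\pm\beta)=(n-r)(r\pm\beta)$. This gives
$$
\Gamma=\sum_{r=1}^{n-1}(n-r)\,r\,\psi(\beta/r),\qquad
\psi(x)=(1+x)\log(1+x)+(1-x)\log(1-x).
$$
Since $\psi(x)=\sum_{k\ge1}x^{2k}/(k(2k-1))$, we have
$\psi(\beta x)\le\beta^2\psi(x)$ on $[0,1]$. Moreover $r\psi(1/r)$ is the
centered second difference of $r\log r$. Summing by parts gives
$\Gamma\le\beta^2n\log n$, and \eqref{eq:BL} yields the lemma.
\end{proof}

\begin{remark}\label{rem:sharp}
Equality holds in \eqref{eq:BL} for $X=G$, and $\psi(x)\ge x^2$ gives
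$\Gamma\ge\beta^2n(\log n-1)$. So lemma~\ref{lem:epi} is sharp up to an
additive constant $\beta/2$.
\end{remark}

\subsection{Step 2: conditional law of the phase}

Fix a loop and let $n=\lceil w^2T\rceil$. By inserting trivial
instruments, we may assume that its times include all multiples of $T/n$.
Let $X_i=\phi_{(i+1)T/n}-\phi_{iT/n}$, so that $\Sigma=\phi_T$. The
Brownian bridges on these $n$ intervals are independent of $X$.
Revealing them can only decrease $V$, so we fix their values from now
on. The likelihood $p(y\mid x)$ of the record is then smooth and bounded.
Each posterior law of $X$ has a bounded density with Gaussian tails, so
lemma~\ref{lem:epi} applies to it. We need two estimates.

\emph{Shared information.} Split $Y=(Y',Y'')$, where $Y'$ contains the
outcomes up to and including time $uT/n$. Given $Y'$, the state at that
time is a function of $X_{<u}$. The vector $X_{\ge u}$ is independent of
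$(X_{<u},Y')$. Drawing it and running the rest of the loop is therefore
a measurement of this $d$-dimensional state, with outcome
$(X_{\ge u},Y'')$. By Holevo's bound \cite{Holevo}, such a measurement
yields at most $\log d$ of information. With the chain rule,
\begin{equation}\label{eq:holevo}
I(X_{<u};X_{\ge u}\mid Y)\le I(X_{<u};X_{\ge u},Y''\mid Y')\le\log d .
\end{equation}

\emph{Local uncertainty.} Shift $J$ by a scalar so that $\|J\|=w/2$.
Purify the initial state, and dilate each instrument to an isometry
controlled by the earlier outcomes. Then
$p(y\mid x)=\|\Pi_y\Psi(x)\|^2$, where $\Psi(x)$ is a unit vector and the
$\Pi_y$ are orthogonal projections summing to $1$. The variable $x_i$
enters $\Psi$ only through factors $e^{-i\alpha x_iJ}$, with positive
weights $\alpha$ summing to $1$. Hence $\|\partial_i\Psi\|\le w/2$ and
$$
\sum_y\frac{(\partial_ip(y\mid x))^2}{p(y\mid x)}
\le4\|\partial_i\Psi\|^2\le w^2 .
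$$
For a density $f$, let $\mathcal I(f)=\int|\nabla f|^2/f$. The prior
contributes $n/T$ per coordinate, and the cross term vanishes because
$\sum_y\partial_ip=0$. The mean of $\mathcal I$ over the posteriors is
therefore at most $n(n/T+w^2)\le2n^2/T$. Stam's inequality
$e^{2h(f)/n}\,\mathcal I(f)\ge2\pi e\,n$ (see \cite{DCT}) and Jensen's
inequality give
\begin{equation}\label{eq:stam}
\frac{h(X\mid Y)}n\ge\frac12\log\Big(2\pi e\,\frac T{2n}\Big).
\end{equation}

Now average lemma~\ref{lem:epi} over $Y$, and insert \eqref{eq:holevo}
and \eqref{eq:stam}:
$$
h(\phi_T\mid Y)\ge\frac12\log\Big(2\pi e\,\frac T2\,n^{-\beta}\Big)
-\frac{\log d}\beta .
$$
Since $\EE\operatorname{Var}(\phi_T\mid Y)\ge e^{2h(\phi_T\mid Y)}/2\pi e$,
this proves \eqref{eq:conv}. The last assertion of the theorem is the
choice $\beta^2=2\log d/\log n$. \qed

\section{Proof of theorem~\ref{thm:ach}}\label{sec:p3}

We first analyze one cycle on an infinite ladder, then truncate the
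ladder, and finally encode it in the atoms. Bounded values of $d$, $N$
and $m$ are covered by $V_J(T)\le T$, so we take them large.

\subsection{Step 1: the infinite ladder}

Identify $\ell^2(\mathbb Z)$ with functions on the circle through
$\ket k=e^{ik\theta}/\sqrt{2\pi}$. The free evolution translates
$\theta$, and the shift $S$ is multiplication by $e^{i\theta}$. The
canonical phase measurement is the measurement of $\theta$; on $\CC^d$ it
is defined by compression.

Every Kraus operator is now a function of $\theta$, so the record has the
following classical description. Draw $\theta_0\in[-\pi,\pi)$ with
density $|\psi_0|^2$, and put $\theta_t=\theta_0+\phi_t$. Given this path,
the outcomes are independent, with probabilities
$\frac14(1+\re\,i^ye^{\pm i\theta_t})$. Thus $i^{\mp y}$ has conditional
mean $e^{i\theta_t}/2$. The last measurement returns $\theta_T$ modulo
$2\pi$, to within $\pi/d$. Also
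$$
\EE\theta_0^2\le\frac{\pi^2}4\|(S-1)\psi_0\|^2
=\pi^2\sin^2\frac\pi{2\ell}\le\frac C{d^2}.
$$

Call the cycle good if each empirical mean is within $1/4$ of
$e^{i\theta_t}/2$, and each of the $n$ increments of $\phi$ is at most
$\pi/2$ in modulus. These increments have variance at most $1/L$. By
Hoeffding's inequality and the Gaussian tail bound, the cycle is good
except with probability $Cne^{-cL}$.

In a good cycle, each $\vartheta_j$ is correct modulo $2\pi$ to within
$\pi/6$. As $\pi/2+\pi/3<\pi$, induction gives
$|\vartheta_j-\theta_{jT/n}-2\pi p|\le\pi/6$ with one integer $p$ for all
$j$. Here $|p|\le1$, and $p=0$ if $|\theta_0|<\pi/2$. Therefore
\begin{equation}\label{eq:good}
|\hat\phi-\phi_T|\le|\theta_0|+2\pi|p|+\pi/d\le5|\theta_0|+\pi/d .
\end{equation}

\subsection{Step 2: truncation}

Each weak measurement is the isometry
$$
\psi\mapsto(\psi\otimes\ket0+S^{\pm1}\psi\otimes\ket1)/\sqrt2,
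$$
followed by a measurement of the meter with operators
$(\bra0+i^y\bra1)/2$. For the analysis, all meters may be read at the end
of the cycle. Their number is $(n+1)L\le2d^2/L$.

Fix the path $\phi$. For either ladder, finite or infinite, the state
before the readings is a sum of orthogonal terms. They are indexed by the
initial level $k$ and the meter bits $b_1,b_2,\dots$. Their squared norms
make the bits independent, uniform and independent of $k$. The terms of
the two states coincide whenever the walk $k,\ k+b_1,\ k+b_1-b_2,\dots$
stays in $\{0,\dots,d-1\}$.

To leave this set, the walk must deviate from its mean by at least $d/4$.
By the maximal form of Hoeffding's inequality, this has probability at
most $2e^{-L/16}$. The two states are thus within $Ce^{-L/32}$ in norm,
and so are the two laws of the record in total variation.

We can therefore couple the two ladders so that \eqref{eq:good} holds for
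the finite one, except with probability $Cd^2e^{-cL}$. In all cases
$|\hat\phi|\le(n+2)\pi$, so $\EE(\hat\phi-\phi_T)^4\le Cd^8$. By the
Cauchy--Schwarz inequality, the exceptional event contributes at most
$d^{-2}$ to the mean square error if $c_0$ is large enough. Hence
\begin{equation}\label{eq:cycle}
\EE(\hat\phi-\phi_T)^2\le Cd^{-2}\qquad\text{for all }T\le T_0 .
\end{equation}
Since $T_0\ge cd^2/\log^3d$, subadditivity proves (a).

\subsection{Step 3: encoding}\label{ssec:code}

Brownian scaling gives $V_{gJ}(T)=g^{-2}V_J(g^2T)$. By (a), a ladder $H$
with $m$ levels and spacing $g$ therefore satisfies
\begin{equation}\label{eq:scaled}
V_H(T)\le C(gm)^{-2}+C\,T\,m^{-4}\log^3m .
\end{equation}
We produce a small spacing by fast error correction, in the spirit of
\cite{DCS,ZJ}.

Suppose that $J$ acts as $1_m\otimes J_0$, up to a scalar, on an
invariant subspace. Choose unit vectors $\chi_k$, $0\le k<m$, in which
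$J_0$ has mean $g_k$ and standard deviation $v_k>0$. Encode $\ket k$ as
$\ket k\otimes\chi_k$. Complete $\chi_{k,0}=\chi_k$ and
$\chi_{k,1}=(J_0-g_k)\chi_k/v_k$ to an orthonormal basis
$(\chi_{k,y})_y$. The correction is the channel with Kraus operators
$$
R_y=\sum_k\ket k\bra k\otimes\ket{\chi_k}\bra{\chi_{k,y}} .
$$
The amplitude $\bra{\chi_{k,y}}e^{-ix(J_0-g_k)}\ket{\chi_k}$ equals
$1-v_k^2x^2/2+O(|x|^3)$ for $y=0$. It equals $-iv_kx+O(x^2)$ for $y=1$,
and is $O(x^2)$ otherwise. So a phase increment $x$, followed by a
correction, multiplies the encoded matrix element $(k,l)$ by
$$
e^{-i(g_k-g_l)x}\big(1-\tfrac12(v_k-v_l)^2x^2+O(|x|^3)\big).
$$
Apply corrections on finer and finer grids of $[s,t]$. In probability,
$\sum x^2\to t-s$ and $\sum|x|^3\to0$. The total multiplier tends to
\begin{equation}\label{eq:mult}
\exp\big(-i(g_k-g_l)(\phi_t-\phi_s)-\tfrac12(v_k-v_l)^2(t-s)\big).
\end{equation}
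For a fixed encoded loop and a fixed estimator, dominated convergence
shows that the mean square error tends to its value under the evolution
\eqref{eq:mult}.

\emph{Case} (b). Fix a positive integer $a$. Use the three eigenspaces of
$J$ with $\lfloor N/2\rfloor-a$, $\lfloor N/2\rfloor$ and
$\lfloor N/2\rfloor+a$ excited atoms. For large $N$, the least of their
dimensions is $m\ge c2^N/\sqrt N$, and $J_0=\diag(-a,0,a)$. Put
$z_k=k/m-1/2$, and give $\chi_k$ the three probabilities
$$
\tfrac12\big(\tfrac12+z_k^2-z_k\big),\qquad\tfrac12-z_k^2,\qquad
\tfrac12\big(\tfrac12+z_k^2+z_k\big).
$$
Then $g_k=az_k$ and $v_k^2=a^2/2$. The second term in \eqref{eq:mult}
vanishes, and we obtain a ladder of spacing $a/m$. By \eqref{eq:scaled},
$V_J(T)\le Ca^{-2}+CTN^516^{-N}$. Choosing the constant $a$ large enough
proves (b).

\emph{Case} (c). Take $J_0=\sigma_z/2$ and $g_k=gk$ with $g$ small. For
fixed $m$, $v_k=(1/4-g_k^2)^{1/2}=1/2+O(g^2)$. In the rescaled time
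$g^2t$ and phase $g\phi$, the evolution \eqref{eq:mult} is that of a
ladder of unit spacing with an extra dephasing of rate $O(g^2)$. The
ratio $V/T$ is unchanged by this rescaling. Run one cycle of rescaled
duration $T_0$ and let $g\to0$. Then \eqref{eq:cycle} and
$\varepsilon_J=\inf_TV_J(T)/T$ prove (c). \qed

\section{Proof of theorem~\ref{thm:unif}}\label{sec:p4}

We apply lemma~\ref{lem:loss} with $\lambda=(1+\cos\theta)/2$ and
$\theta$ uniform on the circle. The first step bounds the loss in terms
of a cut in the spectrum of $\rho$. The second chooses the cut.

\subsection{Step 1: a Blaschke product}

Let $p_1\ge1/d$ be the largest eigenvalue of the state $\rho>0$. Put
$u_j=\log(p_1/p_j)$ and $a_{jk}=\tanh((u_k-u_j)/4)$. In terms of the
Poisson kernel $\mathcal P_a(\theta)=(1-a^2)/(1-2a\cos\theta+a^2)$,
formula \eqref{eq:A} reads
$$
(A_\lambda)_{jk}=\frac{\xi_{jk}}{\sqrt{p_jp_k}}\,\mathcal P_{a_{jk}}(\theta).
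$$
Take $u>0$ different from all $u_j$, and let $R=\{j:u_j<u\}$. This set
contains $1$. In the sum $\sum_{j\in R}(B_\lambda)_{jj}$, the terms with
both indices in $R$ cancel, since they form the trace of a commutator.
The sum is thus a linear combination of the kernels
$\mathcal P_{\pm a_{jk}}$ with $j\in R$ and $k\notin R$.

The function
$$
b(z)=\prod_{j\in R,\ k\notin R}\frac{a_{jk}^2-z^2}{1-a_{jk}^2z^2}
$$
is analytic on the closed unit disk, has modulus one on the circle, and
vanishes at these points $\pm a_{jk}$. By the Poisson formula,
$$
\int_0^{2\pi}b(e^{i\theta})\sum_{j\in R}\big(1-(B_\lambda)_{jj}\big)
\frac{d\theta}{2\pi}=|R|\,b(0).
$$
So for some $j\in R$, the function $1-(B_\lambda)_{jj}$ has $L^2$ norm at
least $b(0)$. Since $p_j\ge e^{-u}/d$ for $j\in R$,
\begin{equation}\label{eq:blaschke}
\int_0^{2\pi}\delta_\lambda\,\frac{d\theta}{2\pi}\ge\frac{e^{-u}}d\,b(0)^2 .
\end{equation}

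\subsection{Step 2: choice of the cut}

Let $f(x)=(\log\coth(|x|/4))^{1/2}$. This function is integrable on $\RR$
and decreases with $|x|$. For $u_j<u<u_k$ we therefore have
$-\log a_{jk}\le f(u-u_j)f(u-u_k)$. Hence
$$
-\log b(0)^2\le4\sum_{j\in R}f(u-u_j)\sum_{k\notin R}f(u-u_k)
\le\Big(\sum_{j=1}^df(u-u_j)\Big)^2 .
$$
The mean of $\sum_jf(u-u_j)$ over $u\in(0,d^{2/3})$ is at most
$d^{1/3}\int_\RR f$. Choose $u$ in this interval where the sum does not
exceed that value. The right side of \eqref{eq:blaschke} is then at least
$\exp(-Cd^{2/3})$, and lemma~\ref{lem:loss} concludes. \qed

\section{Concluding remark}

Under white frequency noise, the coherence time that $N$ atoms can give
to an oscillator is exponential in $N$, with a base between $16$ and
$256$. Three gaps remain. The first is the exact base; by
remark~\ref{rem:sharp}, it cannot be found by improving
lemma~\ref{lem:epi}. The second concerns arbitrarily long times, where
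the bound $\exp(-Cd^{2/3})$ is far below the value $d^{-4}\log^3d$ that
we achieve. The third is the exact residual noise of one two-level atom,
which lies between $0.5$ and $0.583$. We conjecture that the least
residual noise in dimension $d$ is $d^{-4+o(1)}$. This would make the
feedback of subsection~\ref{ssec:algod} essentially optimal and fix the
base at $16$.

\noindent\emph{Note on subsection~\ref{ssec:algo2}.} A weak measurement
followed by a rotation that realigns its two branches is also used, for
sensing under relaxation, by C. Oh, S. H. Lie and Y. Lim, Ultimate
information rate for quantum sensing under multilevel relaxation,
arXiv:2609.21418.

\end{document}
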